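# Wigner-Smith time-delay matrix for non-ideal contacts from a single block integration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a chaotic cavity coupled to $N$ channels by non-ideal contacts and give a short proof of the joint distribution of the scattering matrix $\mathcal S$ and the symmetrised time-delay matrix $\mathcal Q_s$ found by Grabsch, Savin and Texier. Existing derivations deduce it from the Brouwer-Frahm-Beenakker law for ideal contacts. We do not use that law and start from the random Hamiltonian. The reaction matrix and its energy derivative are both determined by $N$ columns of the inverse Hamiltonian, whose distribution in the Lorentzian ensemble follows from one Schur complement. The passage to $(\mathcal S,\mathcal Q_s^{-1})$ then has a constant Jacobian. The argument covers $\beta=1,2,4$ and arbitrary unequal couplings at once. An appendix carries the result over to the Gaussian ensembles.

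*Keywords:* random matrix theory, chaotic scattering, delay times, Lorentzian ensemble

## 1. Introduction

The response of a cavity with $N$ open channels to a wave of energy $\varepsilon$ is encoded in a unitary matrix $\mathcal S(\varepsilon)$. How long the wave stays inside is measured by the Wigner-Smith matrix [1], or by its symmetrised version,

$$
\mathcal Q=-\mathrm i\,\mathcal S^\dagger\partial_\varepsilon\mathcal S,\qquad
\mathcal Q_s=-\mathrm i\,\mathcal S^{-1/2}(\partial_\varepsilon\mathcal S)\,\mathcal S^{-1/2},
\tag{1}
$$

where $\hbar=1$ and the square root is the principal one. When the internal dynamics is chaotic, these matrices have universal statistics described by random matrix theory (see [2] for a recent review).

The distribution of $\mathcal S$ alone is the Poisson kernel [3, 4]. For ideal contacts, Brouwer, Frahm and Beenakker (BFB) found that $\Gamma=\mathcal Q_s^{-1}$ is independent of $\mathcal S$ and belongs to a Laguerre ensemble [5]. Non-ideal contacts correlate the two matrices, and their joint distribution is the central result of Grabsch, Savin and Texier (GST) [6]. Our purpose is to prove this result directly, so that the BFB law comes out as a special case.

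The paper is organised as follows. Section 2 states the result, and Section 3 recalls how it was obtained before. The proof occupies Sections 4 and 5.1. The rest of Section 5 deduces the marginal distributions. Appendix A proves the elementary Jacobians that we use, and Appendix B treats the Gaussian ensembles.

## 2. Statement of the main results

Hermitian matrices below have entries in $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$. We write $\mathrm DZ$ for Lebesgue measure and $\mathrm D\mathcal S$ for the invariant measure of the circular ensemble. For $\beta=4$ we use the complex representation of twice the size, in which $\mathrm i$ is a scalar. In that case $\operatorname{tr}$ is half the complex trace and $\det$ is the square root of the modulus of the complex determinant. We set

$$a_n=1+\beta(n-1)/2 .$$

The cavity has an $M\times M$ Hamiltonian $\mathcal H$ and a fixed $M\times N$ coupling matrix $\mathcal W$ over $\mathbb F$, and

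$$
\mathcal S=\frac{1-\mathrm i\mathcal K}{1+\mathrm i\mathcal K},\qquad
\mathcal K(\varepsilon)=A+\mathcal W^\dagger(\varepsilon-\mathcal H)^{-1}\mathcal W,\qquad
\mathcal W^\dagger\mathcal W=2MB .
\tag{2}
$$

Here $A$ and $B>0$ are fixed Hermitian matrices, with $A$ allowing for direct processes. The Hamiltonian is Lorentzian or Gaussian:

$$
P(\mathcal H)\propto\det(4M^2+\mathcal H^2)^{-a_M}
\qquad\text{or}\qquad
P(\mathcal H)\propto \mathrm e^{-\beta\operatorname{tr}\mathcal H^2/(16M)} .
\tag{3}
$$

Both ensembles have mean level spacing $2\pi$ at $\varepsilon=0$, so that times are in units of the Heisenberg time. The contacts enter the result only through

$$
\bar{\mathcal S}=(1-B-\mathrm iA)(1+B+\mathrm iA)^{-1},
\tag{4}
$$

which can be any strict contraction with the symmetry of $\mathcal S$. The choice $A=0$, $B=\operatorname{diag}(\kappa_a)$ gives transmission coefficients $T_a=4\kappa_a/(1+\kappa_a)^2$. Define

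$$
w(Z)=(\det Z)^{\beta N/2}\,\mathrm e^{-(\beta/2)\operatorname{tr}Z},\qquad
\Phi=\mathcal S^{1/2}(\mathcal S-\bar{\mathcal S})^\dagger(1-\bar{\mathcal S}\bar{\mathcal S}^\dagger)^{-1}(\mathcal S-\bar{\mathcal S})\,\mathcal S^{-1/2}.
\tag{5}
$$

**Theorem.** *As $M\to\infty$ at fixed $N$, the pair $(\mathcal S,\Gamma)$ at $\varepsilon=0$ converges in distribution to*

$$
c_{N,\beta}\,\Theta(\Gamma)\,w(\Phi\Gamma)\;\mathrm D\mathcal S\,\mathrm D\Gamma ,
\tag{6}
$$

*where $\Theta$ is the indicator of positive definite matrices and $c_{N,\beta}$ does not depend on the contacts. Under this law $\langle\mathcal S\rangle=\bar{\mathcal S}$.*

For equivalent channels $\bar{\mathcal S}$ is a complex number and $\Phi$ commutes with $\mathcal S$. The density (6) is then the GST formula

$$
P_{\mathcal S,\Gamma}\propto\Theta(\Gamma)\,\big|\det(1-\bar{\mathcal S}^*\mathcal S)\big|^{\beta N}(\det\Gamma)^{\beta N/2}
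\exp\Big[-\frac{\beta\operatorname{tr}\{(1-\bar{\mathcal S}^*\mathcal S)(1-\bar{\mathcal S}\mathcal S^\dagger)\Gamma\}}{2(1-|\bar{\mathcal S}|^2)}\Big].
\tag{7}
$$

At $\bar{\mathcal S}=0$ it is the BFB law. We also recover the two integral representations of the distribution of $\Gamma$ given in [6], including the one for unequal couplings. The weak-coupling asymptotics of the Wigner time delay studied in [6] are applications of these representations, and we do not revisit them.

## 3. Background and earlier derivations

The known route to (7), which is also the one presented in [2], has three stages.

1. BFB relate the Lorentzian Hamiltonian model to a cavity with a stub, described by a large unitary matrix. From this they obtain Wigner's conjectured invariance of the random function $\mathcal S(\varepsilon)$ at ideal coupling [5].
2. The invariance reduces the problem to the singular point $\mathcal S=-1$, where $N$ levels meet the scattering energy. A delta-function calculation there, with several changes of variables, gives the Laguerre law [5].
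3. GST attach a barrier by a matrix Möbius map, compute its Jacobians for $\mathcal S$ and for $\Gamma$, and find that they cancel [6]. Marciani, Schomerus and Beenakker had earlier reduced tunnel coupling to the ballistic law in a similar way, with an emphasis on superconducting cavities [7].

Section 4 replaces the first two stages by one integration, and Section 5.1 replaces the third by a linear substitution. The equivalence of the two ensembles in (3) is taken as standard in [5, 6], so Appendix B has no counterpart there.

The integration is of a type due to Hua [8]. Brouwer [4] used it, together with the inversion invariance of the Lorentzian ensemble, to derive the Poisson kernel. His equation (A5) is the case $M=N+1$ of our (11). He then integrates out the off-diagonal block. Our point is that this block should be kept, because its Gram matrix carries the energy derivative. Changing the coupling by rescaling the reaction matrix is also an established idea [6, 9].

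## 4. Distribution of the reaction matrix and its derivative

### 4.1. Reduction to $N$ columns

Since the law of $\mathcal H$ is invariant under conjugation, we may take $\mathcal W=\sqrt{2M}\binom{C}{0}$ with $C=B^{1/2}$. Write

$$
L=-2M\,\mathcal H^{-1}=\begin{pmatrix}G&X^\dagger\\ X&Y\end{pmatrix},\qquad
J=1+G^2,\qquad R=J+X^\dagger X,\qquad \Lambda=MR^{-1},
\tag{8}
$$

where $G$ is $N\times N$ and $M\geqslant2N$. The upper left block of $L^2$ is $R-1$. Hence, at $\varepsilon=0$,

$$
\mathcal K=A+CGC,\qquad
-2\,\partial_\varepsilon\mathcal K=2\,\mathcal W^\dagger\mathcal H^{-2}\mathcal W=C\,(\Lambda^{-1}-M^{-1})\,C .
\tag{9}
$$

We therefore only need the law of $(G,\Lambda)$, which does not involve the contacts.

### 4.2. The block integration

Let $\mathcal H$ be Lorentzian. By the Jacobian (A2) of inversion, $L$ has density proportional to

$$\det(1+L^2)^{-a_M}=|\det(1+\mathrm iL)|^{-2a_M}.$$

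Since $(1+\mathrm iG)^{-1}=(1-\mathrm iG)J^{-1}$, the Schur complement of $1+\mathrm iG$ in $1+\mathrm iL$ is

$$
1+\mathrm iY+X(1+\mathrm iG)^{-1}X^\dagger=\Sigma+\mathrm i\,(Y-XGJ^{-1}X^\dagger),\qquad \Sigma=1+XJ^{-1}X^\dagger .
$$

Substitute $Y=XGJ^{-1}X^\dagger+\Sigma^{1/2}Y'\Sigma^{1/2}$. Then, using (A1),

$$
\det(1+L^2)=\det J\,(\det\Sigma)^2\det(1+Y'^2),\qquad \mathrm DY=(\det\Sigma)^{a_{M-N}}\,\mathrm DY' .
\tag{10}
$$

The integral over $Y'$ is a constant. We have $2a_M-a_{M-N}=a_{M+N}$, and $\det\Sigma=\det R/\det J$ by Sylvester's identity. The density of $(G,X)$ is thus proportional to

$$
(\det J)^{-a_M}(\det\Sigma)^{-a_{M+N}}=(\det J)^{\beta N/2}(\det R)^{-a_{M+N}} .
\tag{11}
$$

This depends on $X$ only through $X^\dagger X=R-J$. By (A3), passing from $X$ to $R$ brings in the factor $\det(R-J)^m$, where $m=\beta(M-N)/2-a_N$. By (A2), passing from $R$ to $\Lambda$ brings in $(\det\Lambda)^{-2a_N}$. As $a_{M+N}-m-2a_N=\beta N/2$, the exact density of $(G,\Lambda)$ is proportional to

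$$
\det(J\Lambda)^{\beta N/2}\,\det\Big(1-\frac{J\Lambda}{M}\Big)^{m},\qquad 0<\Lambda<MJ^{-1}.
\tag{12}
$$

### 4.3. The limit $M\to\infty$

Since $m/M\to\beta/2$, the function (12) tends pointwise to $\Theta(\Lambda)\,w(J\Lambda)$. For large $M$ it is bounded by

$$\Theta(\Lambda)\det(J\Lambda)^{\beta N/2}\,\mathrm e^{-(\beta/4)\operatorname{tr}J\Lambda}.$$

By (A1), the integral of this bound over $\Lambda$ is a constant times $(\det J)^{-a_N}$. That is the Lorentzian weight of size $N$, which is integrable in $G$. Dominated convergence shows that the law of $(G,\Lambda)$ tends to

$$
\text{const}\times\Theta(\Lambda)\,w(J\Lambda)\;\mathrm DG\,\mathrm D\Lambda .
\tag{13}
$$

Appendix B shows that the Gaussian ensembles have the same limit.

## 5. Joint distribution of $\mathcal S$ and $\Gamma$

### 5.1. Change of variables

Let $V=(1+\mathcal K^2)^{-1/2}C$, an invertible matrix over $\mathbb F$ that depends only on $G$. We have $\mathcal S=2(1+\mathrm i\mathcal K)^{-1}-1$ and $\mathcal S^{-1/2}=(1+\mathrm i\mathcal K)(1+\mathcal K^2)^{-1/2}$. A variation $\delta\mathcal K=C\,\delta G\,C$ therefore gives

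$$
-\mathrm i\,\mathcal S^{-1/2}\,\delta\mathcal S\,\mathcal S^{-1/2}=-2\,V\,\delta G\,V^\dagger .
\tag{14}
$$

Applied to the energy derivative (9), this yields $\mathcal Q_s=V(\Lambda^{-1}-M^{-1})V^\dagger$. By continuity, the limit law of $(\mathcal S,\Gamma)$ is the image of (13) under the map $G\mapsto\mathcal S$ together with

$$
\Gamma=(V^\dagger)^{-1}\Lambda V^{-1}.
\tag{15}
$$

This map is a bijection onto the pairs with $\Gamma>0$ and $\det(1+\mathcal S)\neq0$, and the second condition removes only a null set.

*The measure.* The invariant measure $\mathrm D\mathcal S$ is the volume of the metric $\operatorname{tr}(\delta\mathcal S\,\delta\mathcal S^\dagger)$. It is therefore Lebesgue measure in the Hermitian variable on the left of (14). By (A1), $\mathrm D\mathcal S\propto\det(VV^\dagger)^{a_N}\mathrm DG$, while at fixed $G$ we have $\mathrm D\Gamma=\det(VV^\dagger)^{-a_N}\mathrm D\Lambda$. Hence

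$$
\mathrm D\mathcal S\,\mathrm D\Gamma\propto\mathrm DG\,\mathrm D\Lambda ,
\tag{16}
$$

with a constant that depends only on $N$ and $\beta$.

*The weight.* Put $F=1+B+\mathrm iA$, so that $\bar{\mathcal S}=2F^{-1}-1$. From $F-(1+\mathrm i\mathcal K)=-\mathrm iC(G+\mathrm i)C$ and $F+F^\dagger-2=2C^2$ we get

$$
(\mathcal S-\bar{\mathcal S})\,\mathcal S^{-1/2}=-\mathrm i\,(2F^{-1}C)(G+\mathrm i)V^\dagger,\qquad
1-\bar{\mathcal S}\bar{\mathcal S}^\dagger=(2F^{-1}C)(2F^{-1}C)^\dagger .
$$

Inserting these in (5) gives

$$
\Phi=VJV^\dagger,\qquad\text{so that}\qquad \Phi\Gamma=V\,(J\Lambda)\,V^{-1}.
\tag{17}
$$

Thus $w(\Phi\Gamma)=w(J\Lambda)$, and (13) and (16) give (6). $\qquad\blacksquare$

### 5.2. Distribution and mean of $\mathcal S$

Integrating (6) over $\Gamma$ with (A1) leaves $(\det\Phi)^{-a_N}\propto|\det(1-\bar{\mathcal S}^\dagger\mathcal S)|^{-2a_N}$, which is the Poisson kernel. In particular, the ideal-contact matrix $\mathcal S_0=(1-\mathrm iG)/(1+\mathrm iG)$ is uniformly distributed, so its law is unchanged by a constant phase.

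To find the mean of $\mathcal S$, replace $\mathcal S_0$ by $z\mathcal S_0$ in $G=-\mathrm i(1-\mathcal S_0)/(1+\mathcal S_0)$. For $|z|<1$ this gives $G$ a negative definite imaginary part, so $\mathcal S$ becomes a contraction that is analytic in $z$. At $z=0$ we have $G=-\mathrm i$ and $\mathcal S=\bar{\mathcal S}$. Averaging over $|z|=1$ gives $\langle\mathcal S\rangle=\bar{\mathcal S}$, the last assertion of the theorem.

### 5.3. Distribution of $\Gamma$

We integrate (6) over $\mathcal S$, using $\mathrm D\mathcal S\propto\det(1+\mathcal K^2)^{-a_N}\mathrm DG$ and (17). With $\mathcal K=A+CGC$ and $\Phi=(1+\mathcal K^2)^{-1/2}C(1+G^2)C(1+\mathcal K^2)^{-1/2}$, we obtain

$$
P_\Gamma(\Gamma)\propto\Theta(\Gamma)(\det\Gamma)^{\beta N/2}\int\mathrm DG\;
\frac{\det(1+G^2)^{\beta N/2}}{\det(1+\mathcal K^2)^{\beta N+1-\beta/2}}\;\mathrm e^{-(\beta/2)\operatorname{tr}\Phi\Gamma}.
\tag{18}
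$$

At $A=0$ this is the representation of [6] over Hermitian matrices, for equal or unequal couplings.

Alternatively, $\mathrm D\mathcal S_0\propto(\det J)^{-a_N}\mathrm DG$ gives $\mathrm D\mathcal S\propto(\det\Phi)^{a_N}\mathrm D\mathcal S_0$, and hence

$$
P_\Gamma(\Gamma)\propto\Theta(\Gamma)(\det\Gamma)^{\beta N/2}\int\mathrm D\mathcal S_0\;(\det\Phi)^{\beta N+1-\beta/2}\,\mathrm e^{-(\beta/2)\operatorname{tr}\Phi\Gamma}.
\tag{19}
$$

For $A=0$ and $B=\kappa$ one finds $\Phi=(1-|\bar{\mathcal S}|^2)(1+\bar{\mathcal S}^*\mathcal S_0)^{-1}(1+\bar{\mathcal S}\mathcal S_0^\dagger)^{-1}$. Equation (19) is then the representation of [6] over the circular ensemble.

### 5.4. The barrier formulation

GST also describe equivalent contacts by a barrier, $\mathcal S=(\bar{\mathcal S}+\mathcal S_0)(1+\bar{\mathcal S}^*\mathcal S_0)^{-1}$. For real $\bar{\mathcal S}=(1-\kappa)/(1+\kappa)$ this is exactly (2) with $A=0$ and $B=\kappa$.

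A complex $\bar{\mathcal S}$ is reached by multiplying $\mathcal S$, $\mathcal S_0$ and $\bar{\mathcal S}$ by a common constant phase. This leaves $\Phi$ and $\mathcal Q$ unchanged. Through the branch of $\mathcal S^{1/2}$, it can at most conjugate $\Gamma$ by a unitary matrix over $\mathbb F$ that commutes with $\mathcal S$, which affects neither (7) nor $\mathrm D\Gamma$. In particular the ideal law of $(\mathcal S_0,\mathcal Q_0)$ is phase invariant, and (7) holds in the barrier formulation for every $|\bar{\mathcal S}|<1$.

## 6. Conclusion

The joint distribution of $\mathcal S$ and $\mathcal Q_s$ at arbitrary coupling follows from the law (11) of $N$ columns of a Lorentzian matrix. The calculation also shows what precedes the Laguerre ensemble at finite $M$. By (12), the matrix $J^{1/2}\Lambda J^{1/2}/M$ is independent of $G$ and belongs exactly to a Jacobi ensemble.

GST suggested that their conservation of $\mathrm D\mathcal S\,\mathrm D\Gamma$ might be a form of Liouville's theorem. Equations (14) and (15) confirm this, since they give

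$$\operatorname{tr}\{\Gamma\,(-\mathrm i\mathcal S^{-1/2}\delta\mathcal S\,\mathcal S^{-1/2})\}=-2\operatorname{tr}\{\Lambda\,\delta G\}.$$

The matrix $\Gamma$ thus transforms as the momentum conjugate to $\mathcal S$, and a change of contacts is a canonical transformation.

## Appendix A. Three Jacobians

For an $n\times n$ Hermitian matrix $Z$ and an invertible matrix $V$ over $\mathbb F$,

$$
\mathrm D(VZV^\dagger)=\det(VV^\dagger)^{a_n}\,\mathrm DZ .
\tag{A1}
$$

Indeed, the singular value decomposition reduces this to $V=\operatorname{diag}(v_j)$. The entry $Z_{jk}$ is then multiplied by $v_jv_k$, so each $v_j$ occurs to the power $2+\beta(n-1)=2a_n$.

Since $\delta(Z^{-1})=-Z^{-1}\delta Z\,Z^{-1}$, equation (A1) gives

$$
\mathrm D(Z^{-1})=\det(Z^2)^{-a_n}\,\mathrm DZ .
\tag{A2}
$$

Finally, let $X$ be $p\times N$ with $p\geqslant N$. The image of $\mathrm DX$ under $X\mapsto Z=X^\dagger X$ is Wishart's measure

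$$
\text{const}\times\Theta(Z)\,(\det Z)^{\beta p/2-a_N}\,\mathrm DZ .
\tag{A3}
$$

To see this, note that $\det(X^\dagger X)^{-\beta p/2}\mathrm DX$ is invariant under $X\mapsto XV^\dagger$. Its image is therefore invariant under the transitive action $Z\mapsto VZV^\dagger$ on positive matrices. By (A1) the same holds for $(\det Z)^{-a_N}\mathrm DZ$, and an invariant measure on a homogeneous space is unique up to a constant.

## Appendix B. The Gaussian ensembles

We show that the limit (13) depends only on the local level statistics. The truncation argument is of the kind used for the scalar resolvent by Aizenman and Warzel [10].

Place the scattering energy at $0$ and choose units in which the mean spacing there is $2\pi$. Let $\mathcal H$ be invariant under conjugation, with levels $E_j$. Suppose that there is a bounded probability density $\rho$, smooth near $0$, such that the following hold.

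- **(i)** The levels converge in distribution to the $\mathrm{Sine}_\beta$ point process of density $1/2\pi$.
- **(ii)** Let $n(E)$ be the number of levels between $0$ and $E$, minus the integral of $\rho(\cdot/M)$ over that interval. Then $\langle|n(E)|\rangle\leqslant c\,|E|^{1/2}$ for $|E|\geqslant1$, uniformly in $M$.

Both properties are published facts for the two ensembles (3).

- The Lorentzian levels are $2M\tan(\theta_j/2)$, where the $\theta_j$ are circular-ensemble eigenphases [4]. The points $M\theta_j$ converge to $\mathrm{Sine}_\beta$ [11, 13]. Their number in an interval of length $\ell$ has variance $O(\log(2+\ell))$, uniformly in $M$ [14].
- The Gaussian levels, rescaled at any fixed point in the bulk, converge to $\mathrm{Sine}_\beta$ [12]. Their number in an interval of length $\ell$ deviates from the semicircle prediction by $O(\log(2+\ell))$ in mean square, uniformly in $M$ [14].

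Let $h$ be the principal value of $\int\rho(x)\,\mathrm dx/x$. It vanishes for both ensembles at the band centre.

The eigenvectors of $\mathcal H$ are Haar distributed and independent of the levels. Their first $N$ components can therefore be realised as $(M\Xi)^{-1/2}g_j$. Here the $g_j\in\mathbb F^N$ are independent Gaussian vectors with $\langle g_jg_j^\dagger\rangle=1$, and $\Xi=M^{-1}\sum_jg_jg_j^\dagger$ tends to $1$ in probability. Definition (8) becomes

$$
G=-2\,\Xi^{-1/2}Z_1\Xi^{-1/2},\qquad
\Lambda^{-1}=M^{-1}+4\,\Xi^{-1/2}Z_2\,\Xi^{-1/2},\qquad
Z_k=\sum_j\frac{g_jg_j^\dagger}{E_j^{\,k}} .
\tag{B1}
$$

Split each sum at $|E_j|=r\geqslant1$. The $\mathrm{Sine}_\beta$ process almost surely has no point at $0$ or $\pm r$. By (i), the two inner sums thus have a joint limit law that does not depend on the ensemble.

For the outer sums, integration by parts and (ii) give, for $k=1,2$ and uniformly in $M$,

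$$
\Big\langle\Big|\sum_{|E_j|>r}E_j^{-k}-\int_{|E|>r}\rho(E/M)\,E^{-k}\,\mathrm dE\Big|\Big\rangle=O(r^{1/2-k}).
\tag{B2}
$$

For $k=2$ the integral is $O(1/r)$, so the outer part of $Z_2$, a positive matrix, has mean trace $O(1/r)$. For $k=1$ the integral tends to $h$ as $M\to\infty$. Given the levels, the outer part of $Z_1$ has mean $\sum_{|E_j|>r}E_j^{-1}$ times the identity, and its entries have variance at most a constant times $\sum_{|E_j|>r}E_j^{-2}$.

It follows that, as $M\to\infty$, the pair $(Z_1-h,Z_2)$ differs from the inner sums by $O(r^{-1/2})$ in mean. Let $r\to\infty$. The average of any bounded Lipschitz function of $(Z_1-h,Z_2)$ then has the same limit as in the Lorentzian ensemble, where Section 4 shows that the limit exists. By (B1), the pair $(G+2h,\Lambda)$ converges in distribution to (13).

This proves the theorem for the Gaussian ensembles at the band centre. By (9), it also holds at any other bulk energy, and for any invariant ensemble satisfying (i) and (ii), with $A$ replaced by $A-2hB$.
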